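\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\W{\mathbb W}
\def\PP{\mathscr P}\def\D{\mathscr D}\def\C{\mathscr C}\def\LL{\mathscr L}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Ent{\mathrm{Ent}}
\def\Hel{\mathrm{Hel}}\def\sgn{\mathrm{sgn}}\def\tr{\mathrm{tr}}
\def\ep{\varepsilon}\def\tg{\tilde\gamma}\def\tL{\tilde L}

\title{\bf Sharp Entropy-Cost Inequalities for McKean-Vlasov SDEs with Singular Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider McKean-Vlasov SDEs whose drift is Lipschitz in the distance dual to the localized space $\tL^k$, with initial laws in the dual of $\tL^p$. Huang, Ren and Wang proved well-posedness for $\frac1k-\frac1p<\frac1d$, and an entropy-cost inequality on part of this range. On the whole range, and for every Wasserstein distance, we determine the optimal modulus of continuity in the initial law: it is Lipschitz, Lipschitz up to an explicit power of a logarithm, or H\"older with an explicit exponent. In particular, the bound $\Ent\le C\W_2^2/t$ holds for all such drifts if and only if $\frac1k-\frac1{2p}<\frac1d$. For kernels which are locally $L^k$ in each variable, such as the Coulomb kernel in any dimension, this bound holds on the whole range, and it fails for this class on the boundary of the range. The noise coefficient need only be H\"older continuous, and the earlier double exponential constant becomes a single exponential, of optimal order when $k<d$.
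\end{abstract}

\section{Introduction}

Write $\PP$ for the space of probability measures on $\R^d$, and $\LL_X$ for the law of $X$. We study the dependence on $\LL_{X_0}$ of the solution to
\begin{equation}\label{E}
\d X_t=b_t(X_t,\LL_{X_t})\,\d t+\sigma_t(X_t)\,\d W_t,\qquad t\in[0,T],
\end{equation}
where $W$ is a multidimensional Brownian motion and $b,\sigma$ are measurable. The model case is
\begin{equation}\label{K}
b_t(x,\mu)=\int_{\R^d}{\bf K}_t(x,y)\,\mu(\d y)
\end{equation}
with a singular kernel. The Riesz kernels satisfy $|{\bf K}(x,y)|\le c|x-y|^{-\beta}$ with $\beta\in(0,d)$, and the Coulomb and Biot-Savart kernels correspond to $\beta=d-1$.

We use the framework of Huang, Ren and Wang \cite{HRW}. Let $B(x,r)$ be the closed ball of centre $x$ and radius $r$. For $k\in[1,\infty]$, a function $f$ and a finite signed measure $\mu$, set
$$\|f\|_{\tL^k}:=\sup_{x}\|1_{B(x,1)}f\|_{L^k},\qquad
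\|\mu\|_{k*}:=\sup\big\{|\mu(f)|:\ f\text{ bounded},\ \|f\|_{\tL^k}\le1\big\},$$
where $\|f\|_{\tL^\infty}:=\sup|f|$. Let $\PP_{k*}:=\{\mu\in\PP:\|\mu\|_{k*}<\infty\}$. The norm $\|\cdot\|_{\infty*}$ is the total variation norm $\|\cdot\|_{var}$, and $\|\cdot\|_{k*}\ge c\|\cdot\|_{var}$ with $c=c(d)>0$. For $1\le k\le p\le\infty$ put
$$\alpha:=\frac d2\Big(\frac1k-\frac1p\Big),\qquad \theta:=\frac12-\alpha,\qquad
\D:=\Big\{(p,k):\ 1\le k\le p\le\infty,\ \frac1k-\frac1p<\frac1d\Big\}.$$
Thus $(p,k)\in\D$ means $\theta>0$. Let $G_s$ be the density of $N(0,sI)$ and $H_sf:=G_s*f$. For $s$ in a bounded interval and all $1\le k\le p\le\infty$, Young's inequality on unit cubes gives
\begin{equation}\label{heat}
\|\nabla^jH_sf\|_{\tL^p}\le Cs^{-\frac j2-\frac d2(\frac1k-\frac1p)}\|f\|_{\tL^k},\qquad j=0,1.
\end{equation}
Accordingly, a weak solution of \eqref{E} on $[0,t]$ is called a \emph{$\C_{p,k}$-solution} if $\LL_{X_0}\in\PP_{p*}$ and $\sup_{0<s\le t}s^\alpha\|\LL_{X_s}\|_{k*}<\infty$. For $(p,k)\in\D$, such solutions exist up to a maximal time and are unique \cite[Theorem 2.1]{HRW}.

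Let $\mu_t,\nu_t$ be the marginal laws of two solutions starting from $\gamma,\tg$. Denote by $\Ent(\mu|\nu):=\mu(\log\frac{\d\mu}{\d\nu})$ the relative entropy, by $\W_q$ the $L^q$-Wasserstein distance, and by $q'$ the conjugate exponent of $q$. The main result of \cite{HRW}, Theorem 2.3 there, bounds $\|\mu_t-\nu_t\|_{k*}$ by a multiple of $\W_q(\gamma,\tg)$, and $\Ent(\mu_t|\nu_t)$ by a multiple of $\W_2(\gamma,\tg)^2+\W_q(\gamma,\tg)^2$. Its constants are double exponential in the size of the solutions, and it needs three hypotheses beyond those for well-posedness:
\begin{equation}\label{old}
\frac1k-\frac1{pq'}<\frac1d,\qquad k>\frac d2,\qquad \sigma\sigma^*\text{ has a suitably integrable weak gradient}.
\end{equation}
The second one excludes the Coulomb kernel when $d\ge3$. Earlier, entropy-cost inequalities were known for Dini type interactions \cite{HW}. The sequel \cite{HRW2} treats distributional kernels with additive noise; for the present class of drifts it keeps the first two restrictions in \eqref{old} and the double exponential. See also \cite{WWY} for density dependent SDEs, and \cite{Ren} for a Bismut formula when $p=\infty$.

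One would like to have, for every $(p,k)\in\D$, the inequality known for regular drifts:
\begin{equation}\label{goal}
\Ent(\mu_t|\nu_t)\le\frac Ct\,\W_2(\gamma,\tg)^2,
\end{equation}
with $C$ controlled by the size of the two solutions. We show that this is false in general, and we find the optimal substitute on all of $\D$, assuming none of \eqref{old}. We also prove \eqref{goal} on all of $\D$ when the kernel is locally $L^k$ in both variables. No convolution structure, symmetry or continuity of the kernel is used.

In place of the bi-coupling argument of \cite{HRW}, we use an entropy estimate in which the difference of the two drifts enters through its first power in time (Lemma \ref{L1}). The modulus of continuity is then read off from a time integral for the linear equation (Lemma \ref{L2}).

Section 2 contains the results and two examples. The upper bounds are proved in Section 3 and their optimality in Section 4. Both sections use estimates for SDEs without interaction, which are proved independently in Section 5.

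\section{Main results and examples}

Fix $T\in(0,\infty)$ and $K\ge1$, and let $a:=\sigma\sigma^*$. The following conditions are required for all $t\in[0,T]$, $x,y\in\R^d$ and $\mu,\nu\in\PP_{k*}$.

\begin{enumerate}
\item[$(B_1)$] $K^{-1}I\le a_t(x)\le KI$, and $\|a_t(x)-a_t(y)\|\le K|x-y|^{\alpha_0}$ for some $\alpha_0\in(0,1]$.
\item[$(B_2)$] We have
$$|b_t(x,\mu)-b_t(x,\nu)|\le K\|\mu-\nu\|_{k*},\qquad
|b_t(x,\mu)-Z_t(x)|\le K\|\mu\|_{k*}+\sum_{i=1}^lg^i_t(x).$$
Here $Z_t$ is $K$-Lipschitz with $|Z_t(0)|\le K$, and, denoting its flow by $\psi_t$,
$$\sup_x\int_0^T\|1_{B(\psi_t(x),1)}g^i_t\|_{L^{p_i}}^{q_i}\,\d t\le K\quad\text{for some }p_i,q_i\in(2,\infty)\text{ with }\frac d{p_i}+\frac2{q_i}<1.$$
\end{enumerate}

Throughout, $(\mu_s)$ and $(\nu_s)$ are the marginal laws of two $\C_{p,k}$-solutions on $[0,t]$, $0<t\le T$, with initial laws $\gamma$ and $\tg$. We abbreviate
$$\W_q:=\W_q(\gamma,\tg),\quad M:=\|\gamma\|_{p*}\vee\|\tg\|_{p*},\quad
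\kappa_t:=M\vee\sup_{0<s\le t}s^\alpha\big(\|\mu_s\|_{k*}\vee\|\nu_s\|_{k*}\big).$$
By \cite[Theorem 2.1(2)]{HRW}, $\kappa_t\le CM$ when $t\le cM^{-1/\theta}$, and $\kappa_t\le C$ when $p=\infty$. For $q\in[1,\infty]$ let
$$\xi_q:=\frac12+\frac d2\Big(\frac1k-\frac1{pq'}\Big)=\frac12+\alpha+\frac d{2pq},\qquad
\eta_q:=\frac{1-\alpha}{\xi_q-\alpha}=\frac{2-\frac dk+\frac dp}{1+\frac d{pq}}.$$
The first condition in \eqref{old} says that $\xi_q<1$. Define the increasing function
$$\Phi_t(w):=\begin{cases}
t^{1-\xi_q}\,w,&\xi_q<1,\\
w\,[\log(\e+w^{-1})]^{\frac1{pq'}},&\xi_q=1,\ q>1,\\
w\log(\e+w^{-1}),&\xi_q=1,\ q=1,\\
w^{\eta_q},&\xi_q>1,
\end{cases}
\qquad\text{and set}\quad\Psi_t:=M\,\Phi_t\big(M^{-1/q}\W_q\big).$$

\begin{thm}\label{T1}
Let $(p,k)\in\D$ and $q\in[1,\infty]$, and assume $(B_1)$ and $(B_2)$. There is a constant $C$, depending only on $d,p,k,q,T$ and the constants in these assumptions, such that with $E_t:=C\exp[C\kappa_t^2t^{2\theta}]$,
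\begin{align}
\|\mu_t-\nu_t\|_{k*}&\le E_t\,\frac{\Psi_t}t,\label{R1}\\
\Ent(\mu_t|\nu_t)&\le\frac{C\,\W_2^2}{t\wedge\kappa_t^{-1/\theta}}+E_t\,\frac{\Psi_t^2}t.\label{R2}
\end{align}
In particular, \eqref{goal} holds with a constant of the form $E_t$ whenever $\frac1k-\frac1{2p}<\frac1d$.
\end{thm}

The loss for $\xi_q\ge1$ occurs because a small concentrated mass may push the whole distribution. It disappears if the interaction is also integrable in the variable $x$.

\begin{enumerate}
\item[$(B_3)$] There is a measurable $N\ge0$ with $\sup_x\|N_t(x,\cdot)\|_{\tL^k}+\sup_y\|N_t(\cdot,y)\|_{\tL^k}\le K$ such that
$$|b_t(x,\mu)-b_t(x,\nu)|\le\int_{\R^d}N_t(x,y)\,|\mu-\nu|(\d y).$$
\end{enumerate}

\begin{thm}\label{T2}
Let $(p,k)\in\D$ and assume $(B_1)$--$(B_3)$. Then, with $E_t$ of the same form,
\begin{equation}\label{R3}
\Ent(\mu_t|\nu_t)\le\frac{E_t}t\,\W_2^2,\qquad
\|\mu_t-\nu_t\|_{k*}\le E_t\,M^{1/2}\,t^{-\xi_2}\,\W_2 .
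\end{equation}
\end{thm}

The next result shows that the modulus, the powers of $t$ and the exponential factor in Theorem \ref{T1}, and the range in Theorem \ref{T2}, cannot be improved. Its lower bounds in total variation pass to $\|\cdot\|_{k*}$ and, by Pinsker's inequality, to $\sqrt{\Ent}$.

\begin{thm}\label{T3}
Let $\sigma=I$. In $(1)$--$(3)$ let $(p,k)\in\D$ and $q\in[1,\infty]$.
\begin{enumerate}
\item[$(1)$] If $\xi_q\ge1$, there are a drift of the form \eqref{K} satisfying $(B_2)$, and pairs of solutions $(\mu^n,\nu^n)$ with $\kappa_T$ bounded and $0<\W_q(\mu^n_0,\nu^n_0)\to0$, such that
$$\liminf_{n\to\infty}\frac{\|\mu^n_t-\nu^n_t\|_{var}}{\Phi_t(\W_q(\mu^n_0,\nu^n_0))}>0,\qquad t\in(0,T].$$
Hence \eqref{goal} holds for all drifts satisfying $(B_2)$ if and only if $\frac1k-\frac1{2p}<\frac1d$.
\item[$(2)$] Let $b=0$. There are $c,C>0$ such that for every $t\in(0,1]$ some $\gamma\ne\tg$ with $M\le C$ satisfy $\|\mu_t-\nu_t\|_{k*}\ge ct^{-\xi_q}\W_q$ and $\Ent(\mu_t|\nu_t)\ge c\W_2^2/t$.
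\item[$(3)$] Let $k<d$. For every small $t$ there are a drift with $|b|\le1$ satisfying $(B_2)$, and two solutions, such that
$$M\asymp\kappa_t\asymp t^{-\frac d{2p}},\qquad \kappa_t^2t^{2\theta}\asymp t^{1-\frac dk},\qquad
\|\mu_t-\nu_t\|_{var}\ge\exp[c\kappa_t^2t^{2\theta}]\,\W_\infty>0.$$
All constants, including those in $(B_2)$, are independent of $t$.
\item[$(4)$] Let $\frac1k-\frac1p=\frac1d$. For some $T>0$ there is a family of drifts satisfying $(B_2)$ and $(B_3)$ with common constants, and of pairs of solutions with $\kappa_T$ bounded, for which $\Ent(\mu_T|\nu_T)/\W_2^2$ is unbounded.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} We compare these statements with \cite[Theorem 2.3]{HRW}.
\begin{enumerate}
\item[(1)] For $\xi_q<1$ we have $\Psi_t/t=M^{1/q'}t^{-\xi_q}\W_q$. In \cite{HRW} the power of $t$ is $-(\xi_q\vee\frac d{2k})$, the factor $E_t$ is $\exp[C\exp(Ct\kappa_t^{1/\theta})]$, and the first term of \eqref{R2} has some $\theta'<\theta$ in place of $\theta$. No estimate is given there for $\xi_q\ge1$ or for $k\le\frac d2$.

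For a subclass containing the bounded drifts (the case $b^{(0)}=0$), \cite{HRW} states bounds which are polynomial in $M$. By Theorem \ref{T3}(3), such bounds cannot hold uniformly over that subclass when $k<d$. We do not claim that $E_t$ is optimal for $k\ge d$ or under $(B_3)$.
\item[(2)] Conditions $(B_1)$ and $(B_2)$ correspond to the well-posedness assumption $(A_1)$ of \cite{HRW}. There $b=\sum_{i\ge0}b^{(i)}$, and one takes $Z=b^{(1)}(\cdot,\mu^\circ)$ and $g^i=|b^{(i+1)}(\cdot,\mu^\circ)|$ for a fixed $\mu^\circ\in\PP_{k*}$. The one difference is that our unit balls move with the flow, while those of \cite{HRW} are fixed. This is immaterial if $Z$ is bounded, or if $\int_0^T\|g^i_t\|_{\tL^{p_i}}^{q_i}\d t<\infty$.

In the remaining case, fixed balls do not yield the smoothing estimates on which both papers rest. Take $d=\sigma=1$, $x_n=\e^{n^2}$ and
$$b_t(x)=x-\sum_{n\ge1}n\,\sgn(x-\e^tx_n)1_{\{|x-\e^tx_n|\le1\}}.$$
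The $n$-th term visits a fixed unit ball for a time $O(1/x_n)$, so the sum satisfies the condition with fixed balls. Yet the solution from $x_n$ concentrates within $O(1/n)$ of $\e^tx_n$, so that $\|\LL_{X_t}\|_{k*}$ is unbounded in $n$ for $k<\infty$.
\end{enumerate}

\paragraph{Example 2.1.} Let $\sigma$ satisfy $(B_1)$, and let $b$ be given by \eqref{K} with a measurable kernel such that $|{\bf K}_t(x,y)|\le c(1+|x-y|^{-\beta})$, $\beta\in(0,d)$. One may add a distribution-free drift of the type allowed in $(B_2)$. Then $(B_2)$ and $(B_3)$ hold for $k<d/\beta$. So Theorem \ref{T2} gives \eqref{goal} on $\PP_{p*}$, up to the life time, for every $p$ with $d/p>\beta-1$. For the Coulomb and Biot-Savart kernels this means $p<\frac d{d-2}$. For instance, all compactly supported initial densities in $L^r$ with $r>d/2$ are covered, in every dimension $d\ge2$.

\paragraph{Example 2.2.} The class in \cite[Example 2.2]{HRW} also allows singularities at fixed points, such as ${\bf K}(x,y)=\ep\,y_1|y|^{-1-\beta}e_1$ with $0<\beta<d/k$, where $e_1:=(1,0,\dots,0)$. Let $(p,k)\in\D$ and $\sigma=I$. For small $\ep>0$ we show in Section 4 that, along a sequence with $\kappa_T$ bounded and $\W_q\to0$,
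\begin{equation}\label{fixed}
\|\mu_t-\nu_t\|_{var}\ge c\,\W_q^{(2-\beta+d/p)/(1+d/(pq))}.
\end{equation}
Take $d=3$, $\beta=2$, $p\in(\frac32,3)$ and $k$ close to $\frac32$. Then \eqref{goal} fails for this kernel, although it holds for the Coulomb kernel, whose singularity has the same order.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Below, $c$ and $C$ are positive constants with the dependence allowed in Theorem \ref{T1}. For a measure $\mu$ and a kernel $P$ we write $(\mu P)(f):=\mu(Pf)$. The Hellinger distance, defined by $\Hel(\mu,\nu)^2:=\int(\sqrt{\d\mu}-\sqrt{\d\nu})^2$, satisfies
\begin{equation}\label{Hel}
\Hel(\mu,\nu)^2\le2\wedge\Ent(\mu|\nu),\qquad |(\mu-\nu)(f)|^2\le2(\mu+\nu)(f^2)\,\Hel(\mu,\nu)^2.
\end{equation}

\emph{Reduction to $Z=0$.} Convolve $Z_t$ with a fixed smooth, compactly supported probability density. This changes $Z$ and $\psi$ by bounded amounts, so $(B_2)$ persists with a larger $K$, because $\|\mu\|_{k*}\ge c$. Now $\psi_t$ and $\psi_t^{-1}$ have bounded first and second derivatives. By It\^o's formula, $\psi_t^{-1}(X_t)$ solves \eqref{E} with the coefficients
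$$\big\{(\nabla\psi_t^{-1})\sigma_t\big\}\circ\psi_t,\qquad
\Big\{(\nabla\psi_t^{-1})\big(b_t(\cdot,\mu\circ\psi_t^{-1})-Z_t\big)+\tfrac12\tr(a_t\nabla^2\psi_t^{-1})\Big\}\circ\psi_t .$$
Composition with $\psi_t^{\pm1}$ is bounded on $\tL^k$. Hence these coefficients satisfy our assumptions with $Z=0$, and all $k*$-norms change by bounded factors. The initial laws and the relative entropy do not change. So we assume $Z=0$.

\emph{A partition of $[0,t]$.} Write $\kappa=\kappa_t\ge c$ and
$$V^\mu_s:=b_s(\cdot,\mu_s),\quad V^\nu_s:=b_s(\cdot,\nu_s),\quad u_s:=V^\mu_s-V^\nu_s,\quad D(s):=\|\mu_s-\nu_s\|_{k*}.$$
Then $\|u_s\|_\infty\le KD(s)\le2K\kappa s^{-\alpha}$. For a small $\ep>0$ let $t_j:=t\wedge(j\ep\kappa^{-2})^{1/(2\theta)}$ and $I_j:=[t_j,t_{j+1}]$, and let $n$ be the first index with $t_n=t$. For $1\le j<n$ we have $t_{j+1}\le Ct_j$, and by concavity $2\theta\, t_{j+1}^{-2\alpha}|I_j|\le t_{j+1}^{2\theta}-t_j^{2\theta}\le\ep\kappa^{-2}$. Therefore
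\begin{equation}\label{part}
\kappa t_1^\theta\le\sqrt\ep,\qquad \kappa t_j^{-\alpha}|I_j|^{1/2}\le C\sqrt\ep\ \ (j\ge1),\qquad |I_j|\le C\ep\ \ (j\ge0).
\end{equation}
So for small $\ep$ the drifts $V^\mu$, $V^\nu$ and $V^\nu+2u$ are admissible on each $I_j$ in the sense of \eqref{adm}, and Proposition \ref{P} applies with constants independent of $\ep$. We will decrease $\ep$ finitely many times to absorb terms, and then fix it. Since $n\le1+\kappa^2t^{2\theta}/\ep$ and $t/t_1\le n^{1/(2\theta)}$, any factor $C^n(t/t_1)^C$ is bounded by one of the form $E_t$.

Let $P^\mu_{r,s}$ and $P^\nu_{r,s}$ be the transition operators for the drifts $V^\mu$ and $V^\nu$; we omit $r$ when $r=0$. By weak uniqueness, $\mu_s=\mu_rP^\mu_{r,s}$ and $\nu_s=\nu_rP^\nu_{r,s}$. Let $\lambda$ be the constant in \eqref{G}.

\begin{lem}\label{L1}
Let $U(r):=\big[\tg(H_{\lambda r}|u_r|^2)\big]^{1/2}$. Then
$$\sqrt{\Ent(\mu_s|\nu_s)}\le\frac{C\,\W_2}{\sqrt s}+C\int_0^s\frac{U(r)}{\sqrt{s-r}}\,\d r,\qquad 0<s\le t_1.$$
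\end{lem}

\begin{proof}
Fix a starting point $x$. Let $R_r$ and $R'_r$ be the Girsanov densities which turn the drift $V^\nu$ into $V^\nu+u$ and $V^\nu+2u$ on $[0,r]$. By \eqref{part}, $\int_0^{t_1}\|u_r\|_\infty^2\d r\le C$, so that $R_r^2\le CR'_r$. The Cauchy-Schwarz inequality and \eqref{G} for the drift $V^\nu+2u$ give, for $\varphi\ge0$,
$$P^\mu_r(|u_r|\varphi)\le C\,(H_{\lambda r}|u_r|^2)^{1/2}\,(P^\nu_r\varphi^2)^{1/2}.$$
Take $\varphi=|\nabla P^\nu_{r,s}f|$ with $f$ bounded. By \eqref{RP}, $P_r^\nu\varphi^2\le C(s-r)^{-1}P^\nu_sf^2$. Insert this into Duhamel's formula \eqref{Du} and integrate against $\tg$. For $\rho:=\tg P^\mu_s$ we obtain
$$|\rho(f)-\nu_s(f)|\le\chi\,\nu_s(f^2)^{1/2},\qquad \chi:=C\int_0^s(s-r)^{-1/2}U(r)\,\d r.$$
Hence $\rho\ll\nu_s$ and $\rho(\frac{\d\rho}{\d\nu_s})\le1+\chi^2$. By \eqref{LH} and the joint convexity of the entropy, $\Ent(\mu_s|\rho)\le C\W_2^2/s$. Finally, as in \cite[Lemma 2.1]{RW}, the variational formula for the entropy gives
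$$\Ent(\mu_s|\nu_s)=\Ent(\mu_s|\rho)+\mu_s\Big(\log\frac{\d\rho}{\d\nu_s}\Big)
\le2\Ent(\mu_s|\rho)+\log\rho\Big(\frac{\d\rho}{\d\nu_s}\Big)\le\frac{C\W_2^2}s+\chi^2.\qedhere$$
\end{proof}

\begin{lem}\label{L2}
Let $D_0(s):=\|(\gamma-\tg)P^\mu_s\|_{k*}$ and $w:=M^{-1/q}\W_q$. For $0<s\le t_1$,
\begin{equation}\label{D0}
D_0(s)\le CM\min\{s^{-\alpha},\,ws^{-\xi_q}\},\qquad sD_0(s)+\int_0^sD_0(r)\,\d r\le C\Psi_s.
\end{equation}
\end{lem}

\begin{proof}
We may assume $0<w<\infty$.

(a) The bound $CMs^{-\alpha}$ follows from \eqref{G} and \eqref{heat}. Moreover,
$$|P^\mu_sf(x)-P^\mu_sf(y)|\le Cs^{-1/2}|x-y|\big(H_{2\lambda s}|f|(x)+H_{2\lambda s}|f|(y)\big).$$
For $|x-y|\ge\sqrt s$ this is \eqref{G} with $j=0$. Otherwise use \eqref{G} with $j=1$ on the segment $[x,y]$, where $G_{\lambda s}(\cdot-z)\le CG_{2\lambda s}(x-z)$.

Let $\pi$ be an optimal coupling for $\W_q$, let $\hat p:=pq'$, and put
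$$J(f):=\int|x-y|\,\big(f(x)+f(y)\big)\,\pi(\d x,\d y).$$
By H\"older's inequality, $J(|f|)\le2\W_qM^{1/q'}\|f\|_{\tL^{\hat p}}$. Thus
\begin{equation}\label{J}
D_0(s)\le Cs^{-1/2}\|JH_{2\lambda s}\|_{k*},\qquad \|J\|_{\hat p*}\le2Mw.
\end{equation}
Together with \eqref{heat}, this proves the first estimate.

(b) If $\xi_q<1$, the second estimate follows by integration. If $\xi_q\ge1$, split the integral at $s_0:=w^{1/(\xi_q-\alpha)}$, where the two bounds meet. Since $s_0^{1-\alpha}=w^{\eta_q}$, this settles the case $\xi_q>1$ and the case $\xi_q=q=1$.

(c) Let $\xi_q=1$ and $q>1$. Then $\frac d{2pq}=\theta>0$, so $\hat p<\infty$, and $\frac dk=1+\frac d{\hat p}$. It remains to bound $\int_{s_0}^sD_0$ when $s_0<s$. We sum over scales as in the proof of the Sobolev embedding for Besov spaces. Let $j$ run over the $n_0\le C\log(\e+w^{-1})$ integers for which $(4^{-j-1},4^{-j}]$ meets $[s_0,s]$. For $r$ in this interval, $G_{2\lambda r}\le2^dG_{2\lambda4^{-j}}$. So \eqref{J} gives
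$$\int_{s_0}^sD_0(r)\,\d r\le C\sup J\Big(\sum_jF_j\Big),\qquad F_j:=2^{-j}H_{2\lambda4^{-j}}f_j,$$
where the supremum is over $f_j\ge0$ with $\|f_j\|_{\tL^k}\le1$. Let $\Sigma:=\sum_j(2^jF_j)^k$. By \eqref{heat}, $\|\Sigma\|_{\tL^1}\le Cn_0$, and pointwise
$$F_j\le C\min\{2^{jd/\hat p},\ 2^{-j}\Sigma^{1/k}\}.$$
The two geometric sequences meet at $2^{jd}=\Sigma$, whence $\sum_jF_j\le C\Sigma^{1/\hat p}$. Thus $\|\sum_jF_j\|_{\tL^{\hat p}}\le Cn_0^{1/\hat p}$, and \eqref{J} yields $\int_{s_0}^sD_0\le CMw\,n_0^{1/\hat p}\le C\Psi_s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
For $s\in I_j$, formula \eqref{Du} gives
\begin{equation}\label{split}
(\mu_s-\nu_s)(f)=(\mu_{t_j}-\nu_{t_j})(P^\mu_{t_j,s}f)+\int_{t_j}^s\nu_{t_j}\big(P^\mu_{t_j,r}(u_r\cdot\nabla P^\nu_{r,s}f)\big)\,\d r.
\end{equation}
By \eqref{G} and the semigroup property of $H$, the absolute value of the integrand is at most
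\begin{equation}\label{integrand}
C(s-r)^{-1/2}D(r)\,\nu_{t_j}\big(H_{\lambda(s-t_j)}|f|\big).
\end{equation}

(a) \emph{The first interval.} By \eqref{heat}, for $s\le t_1$,
$$D(s)\le D_0(s)+CMs^{-\alpha}\int_0^s(s-r)^{-1/2}D(r)\,\d r.$$
The quantity $S:=\sup_{s\le t_1}sD(s)+\int_0^{t_1}D(r)\d r$ is finite, since $D(s)\le2\kappa s^{-\alpha}$. Splitting at $s/2$ shows that
\begin{equation}\label{V}
\int_0^s(s-r)^{-1/2}D(r)\,\d r\le CSs^{-1/2},\qquad s\le t_1.
\end{equation}
So $D(s)\le D_0(s)+CMSs^{\theta-1}$, and Lemma \ref{L2} gives $S\le C\Psi_t+CMt_1^\theta S$. As $Mt_1^\theta\le\sqrt\ep$, we get $S\le C\Psi_t$ for small $\ep$. Using $U\le KD$ and \eqref{V} in Lemma \ref{L1}, we conclude that
\begin{equation}\label{first}
D(t_1)\le C\Psi_t/t_1,\qquad \Ent(\mu_{t_1}|\nu_{t_1})\le C(\W_2^2+\Psi_t^2)/t_1.
\end{equation}

(b) \emph{The later intervals.} For $j\ge1$, \eqref{split}, \eqref{integrand} and \eqref{heat} with $p=k$ imply
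$$\sup_{I_j}D\le CD(t_j)+C\kappa t_j^{-\alpha}|I_j|^{1/2}\sup_{I_j}D.$$
By \eqref{part} the last term can be absorbed. Iterating,
\begin{equation}\label{later}
\sup_{[t_1,t]}D\le C^nD(t_1).
\end{equation}
With \eqref{first}, this proves \eqref{R1}. Since $u$ is bounded on $[t_1,t]$, Girsanov's theorem and the chain rule for the entropy give
\begin{equation}\label{chain}
\Ent(\mu_s|\nu_s)\le\Ent(\mu_{t_1}|\nu_{t_1})+C\int_{t_1}^s\mu_r(|u_r|^2)\,\d r,\qquad s\in[t_1,t].
\end{equation}
Now \eqref{R2} follows from $|u_r|\le KD(r)$, \eqref{first}, \eqref{later} and $t_1\ge c(t\wedge\kappa^{-1/\theta})$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $\ell_s,\tilde\ell_s$ be the densities of $\mu_s,\nu_s$, and let $h(s):=\Hel(\mu_s,\nu_s)$. We argue as in Schur's test. By $(B_3)$ and the Cauchy-Schwarz inequality,
$$|u_s(x)|^2\le2\int N_s(x,y)(\ell_s+\tilde\ell_s)(y)\,\d y\ \int N_s(x,y)\Big(\sqrt{\ell_s}-\sqrt{\tilde\ell_s}\Big)^2(y)\,\d y.$$
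The first integral is at most $2K\kappa s^{-\alpha}$. By Minkowski's inequality, the second has $\tL^k$-norm at most $Kh(s)^2$ as a function of $x$. Since $\|\tg H_{\lambda s}\|_{k*}+\|\mu_s\|_{k*}\le C\kappa s^{-\alpha}$, it follows that
\begin{equation}\label{Schur}
U(s)^2+\mu_s(|u_s|^2)\le C\kappa^2s^{-2\alpha}h(s)^2.
\end{equation}

Let $S':=\sup_{s\le t_1}\sqrt s\,h(s)<\infty$. Lemma \ref{L1} and \eqref{Schur} give
$$\sqrt{s\,\Ent(\mu_s|\nu_s)}\le C\W_2+C\kappa S'\sqrt s\int_0^s(s-r)^{-\frac12}r^{-\frac12-\alpha}\,\d r\le C\W_2+C\kappa t_1^\theta S',\qquad s\le t_1.$$
By \eqref{Hel} and \eqref{part}, $S'\le C\W_2$ for small $\ep$, and so $\Ent(\mu_{t_1}|\nu_{t_1})\le C\W_2^2/t_1$. Next, \eqref{chain}, \eqref{Schur}, \eqref{Hel} and Gronwall's lemma yield
$$\Ent(\mu_t|\nu_t)\le\exp[C\kappa^2t^{2\theta}]\,\Ent(\mu_{t_1}|\nu_{t_1}).$$
This proves the first inequality in \eqref{R3}.

For the second, use \eqref{split} with $j=0$ and $\|f\|_{\tL^k}\le1$. If $r\le s/2$, then $(H_{\lambda(s-r)}|f|)^2\le Cs^{-\frac d{2k}}H_{\lambda(s-r)}|f|$. So by \eqref{G} and the Cauchy-Schwarz inequality, the integrand is at most
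$$Cs^{-\frac12}U(r)\big(Ms^{-\frac d{2k}-\alpha}\big)^{\frac12}=CM^{\frac12}s^{-\xi_2}U(r).$$
Moreover $\int_0^sU\le C\kappa s^\theta S'\le C\W_2$ by \eqref{Schur}. For $r>s/2$ use \eqref{integrand}, and for $D_0$ use \eqref{D0} with $q=2$. Altogether,
$$s^{\xi_2}D(s)\le CM^{1/2}\W_2+CMt_1^\theta\sup_{r\le t_1}r^{\xi_2}D(r),\qquad s\le t_1.$$
The supremum is finite because $\xi_2>\alpha$, so it can be absorbed. Then \eqref{later} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Parts (1) and (2) use the following initial laws. For $r\in(0,1]$ let $Q_r$ be the uniform law on $[-r,r]\times(r,2r]^{d-1}$. Take either a single radius $r_1=r$, or, when $d\ge2$, the radii $r_j=2^{-j}$, $1\le j\le n$, whose boxes are disjoint. For $m_j>0$ with $\sum m_j\le1$ and $\epsilon_j\in(0,1]$, let
$$\gamma:=\Big(1-\sum_jm_j\Big)Q_1+\sum_jm_jQ_{r_j},\qquad \tg:=\gamma+\sum_jm_j\epsilon_j\,\sgn(y_1)\,Q_{r_j}.$$
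The monotone map in the first coordinate from $Q_r$ to $(1+\epsilon\,\sgn(y_1))Q_r$ moves points by at most $\epsilon r$. Hence
\begin{equation}\label{data}
M\le C+C\big\|(m_jr_j^{-d/p})_j\big\|_{\ell^{p'}},\qquad \W_q\le\big\|(m_j^{1/q}\epsilon_jr_j)_j\big\|_{\ell^q}.
\end{equation}
With a single radius we always take $m_1=r^{d/p}$ and $\epsilon_1=1$. Then $M\le C$ and $\W_q\le r^{1+d/(pq)}$.

Let $h(y):=y_1\e^{-|y|^2/2}$ and $\beta:=d/k$; for \eqref{fixed}, take instead $h(y):=y_1|y|^{-1-\beta}$ with $0<\beta<d/k$. In both cases $h_s(y):=s^{-\beta/2}h(y/\sqrt s)$ is bounded in $\tL^k$. Put $F_s:=H_sh_s=s^{-\beta/2}F_1(\cdot/\sqrt s)$. This function is odd in $y_1$, and
$$F_1(y)=\int_{\{z_1>0\}}G_1(y-z)\,(1-\e^{-2y_1z_1})\,h(z)\,\d z.$$
So $F_1$ has the sign of $y_1$, and $|F_1(y)|\ge c|y_1|$ for $|y|\le2\sqrt d$. Consequently
\begin{equation}\label{F}
\gamma(F_s)=0,\qquad \tg(F_s)=\sum_jm_j\epsilon_jQ_{r_j}(|F_s|)\ge cs^{-\frac{1+\beta}2}\sum_{j:\,r_j^2\le s}m_j\epsilon_jr_j.
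\end{equation}

\begin{proof}[\bf Proof of (1) and of \eqref{fixed}]
Let $b_s(x,\mu):=\ep\,\mu(h_s)e_1$, and consider data as above with $M\le C$. By \eqref{F}, $X_0+W_s$ is a solution with initial law $\gamma$. A solution with initial law $\tg$ is $X_0+W_s+z_se_1$, where
$$z'_s=\ep\,\tg\big(F_s(\cdot+z_se_1)\big),\qquad z_0=0.$$
By \eqref{heat}, the right side is bounded by $C\ep s^{-\alpha}$, and it is Lipschitz in $z_s$ with the integrable constant $C\ep s^{-1/2-\alpha}$. So this equation is solvable on $[0,T]$. Both solutions are translates of heat flows, hence $\kappa_T\le C$.

The function $A(t):=\int_0^t\tg(F_s)\d s$ is nondecreasing, and $|z_t-\ep A(t)|\le C\ep\sup_{s\le t}|z_s|$. For a fixed small $\ep$ this gives $\frac\ep2A(t)\le z_t\le1$. We have $|y_1|\le1$ on the support of $\tg$, and $\tg(\sin y_1)\ge0=\mu_t(\sin y_1)$. Therefore
$$\|\mu_t-\nu_t\|_{var}\ge\nu_t(\sin y_1)=\e^{-t/2}\big[\tg(\sin y_1)\cos z_t+\tg(\cos y_1)\sin z_t\big]\ge cA(t).$$
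It remains to bound $A(t)$ from below by means of \eqref{F}.

(a) With a single radius and $2r^2\le t$ we get $A(t)\ge cr^{2-\beta+d/p}$. Since $\W_q\le r^{1+d/(pq)}$, letting $r\to0$ proves \eqref{fixed}, and also (1) when $\xi_q>1$.

(b) If $\xi_q=q=1$, then $k=d$ and $\beta=1$. A single radius gives $A(t)\ge cr^{1+d/p}\log(t/r^2)$ and $\W_1\le r^{1+d/p}$, as required.

(c) If $\xi_q=1$ and $q>1$, then $p,q<\infty$ and $\beta=1+\frac d{pq'}$, which forces $d\ge2$. Take $n$ radii, and
$$m_j:=c_0n^{-1/p'}r_j^{d/p},\qquad \epsilon_j:=(r_n/r_j)^{1+d/(pq)},$$
where $c_0$ is so small that $\sum m_j\le1$ for all $n$. The number $v:=m_j^{1/q}\epsilon_jr_j$ does not depend on $j$. By \eqref{data}, $M\le C$ and $\W_q\le w_n:=n^{1/q}v$, and we have $\log(1/w_n)\asymp n$. For large $n$,
$$A(t)\ge c\sum_{2r_j^2\le t}m_j\epsilon_jr_j^{2-\beta}=cv\sum_{2r_j^2\le t}m_j^{1/q'}r_j^{1-\beta}\ge cv\,n^{1-\frac1{p'q'}}=cw_n\,n^{\frac1{pq'}}\ge c\,\Phi_t(\W_q).$$

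The last assertion of (1) is the case $q=2$, combined with Theorem \ref{T1}.
\end{proof}

\begin{proof}[\bf Proof of (2)]
Take the single radius $r=\sqrt t$. By \eqref{F},
$$(\nu_t-\mu_t)(h_t)\ge cm_1t^{-\frac d{2k}}\ge ct^{-\xi_q}\W_q.$$
Also $(\mu_t+\nu_t)(h_t^2)\le C\|h_t^2\|_{\tL^p}\le Cm_1t^{-d/k}$. So \eqref{Hel} gives $\Ent(\mu_t|\nu_t)\ge cm_1\ge c\W_2^2/t$.
\end{proof}

\begin{proof}[\bf Proof of (3)]
We let the drift amplify a wave packet. Put $A:=t^{-d/(2k)}$ and $\omega:=c_0A$, with $c_0$ chosen below. Since $k<d$, $\omega\sqrt t\to\infty$ as $t\to0$. For $s\in[0,t]$ let $v_s:=2t-s$ and
$$f_s(y):=A\,\e^{-|y|^2/(2v_s)}\sin(\omega ty_1/v_s),\qquad
b_s(x,\mu):=\tanh(\mu(f_s))\,\frac{\nabla f_s(x)}{|\nabla f_s(x)|},$$
where $0/0:=0$. Then $\|f_s\|_{L^k}\le C$, so $(B_2)$ holds uniformly in $t$. The drift is bounded and Lipschitz in total variation, so \eqref{E} is solvable from any initial law (\cite[Theorem 2.1]{HRW} with $p=k=\infty$). Direct differentiation shows that, for small $t$,
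$$\big(\partial_s+\tfrac12\Delta\big)f_s=-\lambda_sf_s,\qquad \lambda_s:=\frac d{2v_s}+\frac{\omega^2t^2}{2v_s^2}\le\omega^2.$$

By symmetry, $\mu_s:=N(0,(t+s)I)$ is the law of a solution. The mean of $|\cos(\xi y_1)|\ge\cos^2(\xi y_1)$ under a centred Gaussian law is at least $\frac12$, for any $\xi\in\R$. Hence $\mu_s(|\nabla f_s|)\ge A(c\omega-Ct^{-1/2})\ge c_1A\omega$ for small $t$, with $c_1=c_1(d)>0$. Choose $c_0:=c_1/4$, so that $\mu_s(|\nabla f_s|)\ge4\omega^2$.

Let $\tg$ be the image of $\gamma=\mu_0$ under $x\mapsto x+\epsilon\nabla f_0(x)$, where $\epsilon>0$ is small depending on $t$. Then $\W_\infty\le C\epsilon A\omega$ and $M\asymp t^{-d/(2p)}$. Since $|b|\le1$, \eqref{G} gives $\kappa_t\asymp M$. Thus $\kappa_t^2t^{2\theta}\asymp t^{1-d/k}\asymp\omega^2t$. The function $Y_s:=\nu_s(f_s)$ satisfies
$$Y_0=\epsilon\,\gamma(|\nabla f_0|^2)+O(\epsilon^2)\ge c\epsilon A^2\omega^2,\qquad Y'_s=\nu_s(|\nabla f_s|)\tanh Y_s-\lambda_sY_s.$$
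Let $\epsilon\to0$ with $t$ fixed. By Gronwall's lemma $Y$, and with it the drift, tends to zero uniformly. So $\nu_s(|\nabla f_s|)\to\mu_s(|\nabla f_s|)$ uniformly in $s$. Hence $Y'_s\ge\omega^2Y_s>0$ for small $\epsilon$, and for small $t$
$$\|\mu_t-\nu_t\|_{var}\ge Y_t/A\ge c\,\omega\,\e^{\omega^2t}\,\W_\infty\ge\e^{\omega^2t}\,\W_\infty.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of (4)]
Here a cluster at the origin creates a drift which stretches a small mass near a distant point $z$. Let $T:=\delta$ be the constant of Proposition \ref{P} for $\sigma=I$, $g^i=0$ and $\alpha=0$. Put $L_s:=\log(\e/s)$ and $R^2:=4d+6$. Let $\zeta$ be the Dirac mass at $0$ if $p=\infty$. Otherwise let $\zeta$ have density proportional to $|y|^{-d/p'}L_{|y|}^{-1}$ on $B(0,1)$. Then $\zeta\in\PP_{p*}$ and $\zeta(B(0,\sqrt s))\ge cs^{d/(2p)}/L_s$. Define
$$b_s(x,\mu):=\min\Big\{s^{-\frac d{2k}}\mu(B(0,2\sqrt s)),\ \frac\ep{\sqrt s\,L_s}\Big\}\,\frac{x_1-z_1}{\sqrt s}\,1_{\{|x-z|\le R\sqrt s\}}\,e_1.$$
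Conditions $(B_2)$ and $(B_3)$ hold uniformly in $z$, with $N_s(x,y)=Rs^{-\frac d{2k}}1_{\{|x-z|\le R\sqrt s,\ |y|\le2\sqrt s\}}$. For small $r$, let $Q$ be the uniform law on $z+[-r,r]^d$, let $m:=r^{d/p}/2$, and set
$$\gamma:=(1-m)\zeta+mQ,\qquad \tg:=\gamma+m\,\sgn(x_1-z_1)\,Q.$$
Then $M\le C$ and $\W_2^2\le mr^2$.

(a) Let $V$ be the drift obtained by replacing the minimum by its second entry. As $\int_0^T\|V_s\|_\infty^2\d s<\infty$, the SDE with drift $V$ is weakly well-posed by Girsanov's theorem. For small $\ep$ its solutions satisfy $|X_s-X_0-W_s|\le\sqrt s/2$. So, starting from $\gamma$ or $\tg$, the ball $B(0,2\sqrt s)$ has mass at least $cs^{d/(2p)}/L_s$ at time $s$, with $c$ independent of $\ep$. Since $\frac d{2k}-\frac d{2p}=\frac12$, for small $\ep$ the minimum is then its second entry, and these processes solve \eqref{E}.

Moreover, $V$ is admissible on $[s/2,s]$. By \eqref{G} on this interval and the bound on $X_{s/2}-X_0-W_{s/2}$, the density of $X_s$ given $X_0=x$ is at most $CG_{(\lambda+1)s}(x-\cdot)$. Hence $\kappa_T\le C$.

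(b) Translate $z$ to the origin and write $\nu_s-\mu_s=m\varpi_s$. The drift $V$ commutes with the reflection in $\{x_1=0\}$. By the strong Markov property at the hitting time of this hyperplane, $x_1\varpi_s(\d x)$ is a nonnegative measure. Let $Y_s:=\varpi_s(x_1)$ and $Y^*_s:=\varpi_s(x_1|x|^2)$. Then $Y_0=r/2$ and $Y_0^*\le dr^2Y_0$. If $3\ep R^2\le1$, It\^o's formula gives
$$Y'_s=\frac\ep{sL_s}\,\varpi_s\big(x_11_{\{|x|\le R\sqrt s\}}\big)\ge0,\qquad (Y^*_s)'\le(d+2+3\ep R^2)Y_s\le(d+3)Y_s.$$
Thus $Y^*_s\le(2d+3)sY_s$ for $s\ge r^2$, and Chebyshev's inequality yields $\varpi_s(x_11_{\{|x|\le R\sqrt s\}})\ge Y_s/2$. Therefore
$$\frac{Y_T}r\ge\frac12\exp\Big[\int_{r^2}^T\frac{\ep\,\d s}{2sL_s}\Big]\longrightarrow\infty\qquad(r\to0).$$
Let $f:=x_11_{\{|x|\le R\sqrt T\}}$, so that $(\nu_T-\mu_T)(f)\ge mY_T/2$. Given $r$, choose the distance between $z$ and the cluster so large that $(\mu_T+\nu_T)(f^2)\le3mR^2T$. By \eqref{Hel},
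$$\Ent(\mu_T|\nu_T)\ge cmY_T^2\ge c\,(Y_T/r)^2\,\W_2^2.\qedhere$$
\end{proof}

\section{SDEs with H\"older noise and several singular drifts}

\subsection{The model and the estimates}

Assume $(B_1)$, and let $g^i$ be as in $(B_2)$ with $Z=0$. Fix any $\alpha\in[0,\frac12)$ and put $\theta=\frac12-\alpha$. Given $\delta>0$, a drift $V$ is called \emph{admissible} on an interval $I\subset[0,T]$ with left end point $s_*$ if
\begin{equation}\label{adm}
|I|\le\delta,\qquad |V_r(x)|\le\sum_ig^i_r(x)+\delta|I|^{-\theta}(r-s_*)^{-\alpha},\quad r\in I,\ x\in\R^d.
\end{equation}
Under $(B_1)$, the SDE $\d X_r=V_r(X_r)\d r+\sigma_r(X_r)\d W_r$ is weakly well-posed whenever $V$ is a finite sum of terms with integrability of the kind required of the $g^i$; see \cite[Proposition 5.1]{HRW}, and \cite{XXZZ} for a single term. This covers admissible drifts. Denote the transition operators by $P^V_{s,t}$.

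\begin{prp}\label{P}
There are $\delta\in(0,1)$ and $\lambda,C>0$, depending only on $d,T,\alpha$ and the constants in $(B_1)$ and $(B_2)$, with the following property. Let $V,V'$ be admissible on $I$, let $s<t$ lie in $I$, and let $f$ be bounded and measurable. Then $P^V_{s,t}$ has a density $p_{s,t}(x,y)$ which is $C^1$ in $x$, and
\begin{align}
&|\nabla_x^jp_{s,t}(x,y)|\le C(t-s)^{-j/2}G_{\lambda(t-s)}(x-y),\qquad j=0,1,\label{G}\\
&P^{V'}_{s,t}f-P^V_{s,t}f=\int_s^tP^{V'}_{s,r}\big((V'_r-V_r)\cdot\nabla P^V_{r,t}f\big)\,\d r,\label{Du}\\
&|\nabla P^V_{s,t}f|^2\le\frac C{t-s}\,P^V_{s,t}f^2,\label{RP}\\
&\Ent\big(P^V_{s,t}(x,\cdot)\,\big|\,P^V_{s,t}(y,\cdot)\big)\le\frac{C|x-y|^2}{t-s}.\label{LH}
\end{align}
\end{prp}

The proof of \eqref{G} is the perturbation argument for Kato class drifts of \cite{Zh,CHXZ}, adapted to localized norms. In \cite{HRW}, estimates like \eqref{RP} and \eqref{LH} come from a derivative flow, which needs the gradient of $a$. We use Lemma \ref{Ham} instead.

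We rely on the following facts for $V=0$, from \cite[Theorem 2.3]{CHXZ} (for $d=1$, add an independent coordinate); see also \cite[Theorem 1.2]{MPZ}. The density $p^0_{s,t}(x,y)$ is $C^2$ in $x$ and solves $\partial_sp^0+\frac12\tr(a_s\nabla_x^2p^0)=0$ in integrated form. For some $\lambda>0$ and all $0\le s<t\le T$,
\begin{equation}\label{G0}
p^0_{s,t}(x,y)\ge cG_{c(t-s)}(x-y),\quad |\nabla^j_xp^0_{s,t}(x,y)|\le C(t-s)^{-\frac j2}G_{\lambda(t-s)/2}(x-y),\quad j=0,1,2.
\end{equation}

\subsection{A logarithmic gradient estimate}

The next lemma is a version, with a larger exponent, of the estimates of Sheu \cite{Sheu} and Hamilton \cite{Ham} for regular coefficients.

\begin{lem}\label{Ham}
$\displaystyle|\nabla_x\log p^0_{s,t}(x,y)|\le\frac C{\sqrt{t-s}}\Big(1+\frac{|x-y|^2}{t-s}\Big)^{1+1/\alpha_0}$.
\end{lem}

\begin{proof}
Fix $t$, a function $0\le f\le1$ and $\epsilon\in(0,\e^{-1}]$. Let $L:=\log(1/\epsilon)$, $w_s:=\epsilon+P^0_{s,t}f\in[\epsilon,2]$, and
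$$\Lambda:=\sup_{s<t,\ x}\sqrt{t-s}\,|\nabla\log w_s(x)|\le C/\epsilon.$$
We claim that $\Lambda\le CL^{1+1/\alpha_0}$. We may assume $\Lambda\ge1$. Fix $(s,x)$ and put $\tau:=t-s$.

(a) For $h_0:=\tau/(2\Lambda^2)$ we have $|\nabla\log w_{s+h_0}|\le h_0^{-1/2}$, so that $|\log w_{s+h_0}(z)-\log w_{s+h_0}(x)|\le|z-x|/\sqrt{h_0}$. Apply \eqref{G0} to $w_s=P^0_{s,s+h_0}w_{s+h_0}$. This gives $w_s(x)\ge cw_{s+h_0}(x)$ and $|\nabla^2w_s(x)|\le Ch_0^{-1}w_{s+h_0}(x)$. Hence, for all $s<t$,
\begin{equation}\label{Hess}
|\nabla^2w_s|\le C\Lambda^2(t-s)^{-1}w_s.
\end{equation}

(b) Let $A\ge1$ be chosen later; the constants $C$ below do not depend on it. Put $h:=AL\tau/\Lambda^2$ and $\zeta:=AL(Lh)^{\alpha_0/2}$. There is $C_A$ such that $\Lambda\ge C_AL^{1+1/\alpha_0}$ implies $h\le\tau/2$ and $\zeta\le1$ for every $s$. Suppose that $\Lambda$ is this large.

Let $\Gamma_r$ be the centred Gaussian density with covariance $\int_s^ra_v(x)\d v$, and let $m_r:=\Gamma_r*w_r$. By the backward equation,
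\begin{equation}\label{frozen}
m_r=w_s+\frac12\int_s^r\Gamma_v*\tr\big[(a_v(x)-a_v(\cdot))\nabla^2w_v\big]\,\d v,\qquad s<r\le s+h.
\end{equation}
For $j\in[0,2]$ we have
\begin{equation}\label{tilt}
\int\Gamma_r(x-z)\,|x-z|^j\,w_r(z)\,\d z\le C\big(L(r-s)\big)^{j/2}m_r(x).
\end{equation}
Indeed, this is clear for the region $|x-z|^2\le C_1L(r-s)$. For large $C_1$, the complement contributes at most $C(r-s)^{j/2}\e^{-L}$, and $\e^{-L}\le m_r(x)$.

Since $\Lambda^2/\tau=AL/h$, $(B_1)$ and \eqref{Hess}--\eqref{tilt} give $|\partial_rm_r(x)|\le C\zeta h^{-1}m_r(x)$. So $m_r(x)\le Cw_s(x)$ on $(s,s+h]$. Now differentiate \eqref{frozen} with $r=s+h$, keeping the freezing point fixed, and evaluate at $x$. Using $|\nabla\Gamma_v(z)|\le C(v-s)^{-1}|z|\Gamma_v(z)$, \eqref{Hess} and \eqref{tilt}, we obtain
$$\frac{|\nabla w_s(x)|}{w_s(x)}\le C\sqrt{\frac Lh}+\frac{C\zeta}h\int_s^{s+h}\sqrt{\frac L{v-s}}\,\d v\le C\sqrt{\frac Lh}=\frac{C\Lambda}{\sqrt{A\tau}}.$$
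Taking the supremum over $(s,x)$ gives $\Lambda\le CA^{-1/2}\Lambda$, which is impossible for large $A$. The claim follows.

(c) Apply the claim with terminal time $t':=(s+t)/2$, with $f:=c(t-s)^{d/2}p^0_{t',t}(\cdot,y)\le\e^{-1}$, and with $\epsilon:=P^0_{s,t'}f(x)=c(t-s)^{d/2}p^0_{s,t}(x,y)$. By \eqref{G0}, $L\le C(1+|x-y|^2/(t-s))$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{P}}

(a) \emph{Smallness of the drift.} Fix $s<t$ in $I$ and $x\in\R^d$. Let $m:=\min_ip_i>2$, $\phi(z):=\e^{-|z-x|^2/(2\lambda T)}$, and
$$\tau_r:=\frac{(r-s)(t-r)}{t-s},\qquad
\Theta(r):=\delta|I|^{-\theta}(r-s_*)^{-\alpha}+\sum_i\tau_r^{-\frac d{2p_i}}\|\phi^{1/m}g^i_r\|_{L^{p_i}}.$$
Covering $\R^d$ by unit balls shows that $r\mapsto\|\phi^{1/m}g^i_r\|_{L^{p_i}}$ is bounded in $L^{q_i}(0,T)$, uniformly in $x$. Since $\tau_r^{-1}=(r-s)^{-1}+(t-r)^{-1}$ and $\frac d{p_i}+\frac2{q_i}<1$, H\"older's inequality gives
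\begin{equation}\label{small}
\int_s^t\big(\tau_r^{-1/2}\Theta(r)+\Theta(r)^2\big)\,\d r\le C\delta^{c}.
\end{equation}
By H\"older's inequality in space,
\begin{equation}\label{space}
\Big(\int G_{\lambda v}(z-z_0)\,\phi(z)\,|V_r(z)|^m\,\d z\Big)^{1/m}\le C\Theta(r),\qquad v\ge\tau_r,\ z_0\in\R^d.
\end{equation}
The weight $\phi$ will be supplied by the inequality $G_{\lambda v/2}(x-z)\le C\phi(z)G_{\lambda v}(x-z)$, valid for $v\le T$.

Let $X$ be the solution without drift starting from $(s,x)$. By \eqref{G0} and \eqref{space},
\begin{equation}\label{mom}
\big(\E|V_r(X_r)|^m\big)^{1/m}\le C\Theta(r).
\end{equation}
Thus $\E\int_s^t|V_r(X_r)|^2\d r\le C\delta^c$, uniformly in $(s,x)$. By Khasminskii's lemma, the Girsanov density $R_r$ which produces the drift $V$ satisfies $\E[R_r^{n}+R_r^{-n}]\le C$ for any prescribed $n$, provided $\delta$ is small enough. The same holds for $V'$.

(b) \emph{Proof of \eqref{G} and \eqref{Du}.} Let $Y$ be a vector valued kernel with $|Y_{r,t}(z,y)|\le(t-r)^{-1/2}G_{\lambda(t-r)}(z-y)$. For a point $z_r$ on the segment $[x,y]$,
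$$G_{\lambda(r-s)}(x-z)\,G_{\lambda(t-r)}(z-y)=G_{\lambda(t-s)}(x-y)\,G_{\lambda\tau_r}(z-z_r).$$
So \eqref{G0}, \eqref{space} and \eqref{small} imply, for $j=0,1$,
\begin{equation}\label{contr}
\int_s^t\!\!\int|\nabla_x^jp^0_{s,r}(x,z)|\,|V_r(z)|\,|Y_{r,t}(z,y)|\,\d z\,\d r\le C\delta^c(t-s)^{-\frac j2}G_{\lambda(t-s)}(x-y).
\end{equation}
For small $\delta$, Picard iteration for $\nabla_xp$ therefore produces a kernel $p$ satisfying \eqref{G} and
\begin{equation}\label{pert}
p_{s,t}(x,y)=p^0_{s,t}(x,y)+\int_s^t\!\!\int p^0_{s,r}(x,z)\,V_r(z)\cdot\nabla_zp_{r,t}(z,y)\,\d z\,\d r.
\end{equation}
It is $C^1$ in $x$, because the contribution of $r\in(s,s+h)$ to \eqref{contr} tends to zero with $h$, uniformly in $x$.

To identify $p$, let $v_r:=\int p_{r,t}(\cdot,y)f(y)\d y$ and $F_r:=V_r\cdot\nabla v_r$. The backward equation and It\^o's formula give
$$\varphi(X_r)=P^0_{s,r}\varphi(x)+\int_s^r\nabla P^0_{r',r}\varphi(X_{r'})\cdot\d X_{r'}$$
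for bounded $\varphi$, and by approximation for $\varphi=F_r$ and a.e.\ $r$. By \eqref{G}, \eqref{mom} and \eqref{small}, $\int_s^t(\E|F_r(X_r)|^2)^{1/2}\d r<\infty$. Hence the stochastic Fubini theorem and \eqref{pert} yield
$$f(X_t)=v_s(x)+\int_s^t\nabla v_r(X_r)\cdot\big(\d X_r-V_r(X_r)\,\d r\big),\qquad \E\int_s^t|\nabla v_r(X_r)|^2\d r<\infty.$$
Take expectations under the measure which gives $X$ the drift $V'$. Its density is square integrable, so by the Burkholder-Davis-Gundy inequality $\int\nabla v_r\cdot(\d X_r-V'_r\d r)$ is a martingale under it. Thus
$$P^{V'}_{s,t}f(x)=v_s(x)+\int_s^tP^{V'}_{s,r}\big((V'_r-V_r)\cdot\nabla v_r\big)(x)\,\d r.$$
The choice $V'=V$ shows that $v_s=P^V_{s,t}f$, and then \eqref{Du} follows.

By \eqref{G0}, \eqref{contr} and \eqref{pert}, we also have $p_{s,t}(x,y)\ge c(t-s)^{-d/2}$ for $|x-y|^2\le t-s$, if $\delta$ is small. The usual chaining through the Chapman-Kolmogorov equation, with $O(1+|x-y|^2/(t-s))$ steps, extends this to
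\begin{equation}\label{low}
p_{s,t}(x,y)\ge cG_{c(t-s)}(x-y)\qquad\text{for a.e. }y\text{ and all }x.
\end{equation}

(c) \emph{Proof of \eqref{RP}.} As $m>2$, we can fix $\varrho\in(1,2)$ with $\frac1\varrho+\frac1m<1$. By Lemma \ref{Ham} and \eqref{G0}, the variable $S_r:=\sqrt{r-s}\,|\nabla_x\log p^0_{s,r}(x,X_r)|$ has bounded moments of every order. Apply H\"older's inequality to the factors $S_rR_r^{-1/\varrho}$, $|V_r(X_r)|$ and $R_r^{1/\varrho}|\varphi(X_r)|$. By (a),
$$\E\big[S_r|\varphi|(X_r)\big]\le C\big(P^V_{s,r}|\varphi|^\varrho(x)\big)^{\frac1\varrho},\qquad
\E\big[S_r(|V_r||\varphi|)(X_r)\big]\le C\Theta(r)\big(P^V_{s,r}|\varphi|^\varrho(x)\big)^{\frac1\varrho}.$$
For $\epsilon>0$ the quantity
$$\Lambda:=\sup_{s\in I,\ s<t,\ x}\frac{\sqrt{t-s}\,|\nabla v_s(x)|}{(\epsilon+P^V_{s,t}|f|^\varrho(x))^{1/\varrho}}$$
is finite by \eqref{G}. Use the two inequalities above, with $\varphi=f$ and $\varphi=|\nabla v_r|$, in the identity $\nabla v_s=\nabla P^0_{s,t}f+\int_s^t\nabla P^0_{s,r}F_r\,\d r$. Since $P^V_{s,r}P^V_{r,t}=P^V_{s,t}$, \eqref{small} gives $\Lambda\le C+C\delta^c\Lambda$. So $\Lambda\le C$ for small $\delta$, and letting $\epsilon\to0$,
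\begin{equation}\label{Lr}
|\nabla P^V_{s,t}f|\le C(t-s)^{-1/2}\big(P^V_{s,t}|f|^\varrho\big)^{1/\varrho}.
\end{equation}
This implies \eqref{RP} by Jensen's inequality.

(d) \emph{Proof of \eqref{LH}.} Write $\tau:=t-s$ and $p_x:=p_{s,t}(x,\cdot)$. By \eqref{G} and \eqref{low},
$$\log^+\frac{p_x(z)}{p_y(z)}\le C\Big(1+\frac{|z-y|^2}\tau\Big).$$
If $|x-y|^2\ge\tau$, integrating this against $p_x$ proves \eqref{LH}. If $|x-y|^2<\tau$, use the inequality $h\log h-h+1\le C(\sqrt h-1)^2(1+\log^+h)$, $h\ge0$. It bounds the entropy by
$$C\int(\sqrt{p_x}-\sqrt{p_y})^2\Big(1+\frac{|z-y|^2}\tau\Big)\d z
\le C|x-y|^2\sup_{x'\in[x,y]}\int|\nabla_{x'}\log p_{x'}|^2\Big(1+\frac{|z-y|^2}\tau\Big)p_{x'}\,\d z.$$
By duality, \eqref{Lr} says that the norm of $\nabla_{x'}\log p_{x'}$ in $L^{\varrho'}(p_{x'}\d z)$ is at most $C\tau^{-1/2}$. Since $\varrho'>2$, H\"older's inequality and \eqref{G} bound the last integral by $C/\tau$. This proves \eqref{LH}.\qed

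\end{document}
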